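\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf THE OPTIMAL ESCAPE PATH AND ITS ACTION IN A BISTABLE SYSTEM}\\[2mm]
{\bf DRIVEN BY QUASI-MONOCHROMATIC NOISE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Weak-noise escape from a quartic double well, driven by quasi-monochromatic noise of frequency $\omega_0$ and bandwidth $\Gamma$, is analysed without assuming any form for the path. The escape action is shown to lie within $O(1/\omega_0)$ of the minimum of an averaged action. A duality of the averaged equations, together with a comparison argument, proves that their optimal path is unique for every $\Gamma$. The mechanism of escape changes only once, continuously, at $\Gamma=1/2$. For a narrow band the action is $\frac23\Gamma[1+\sqrt{(\Gamma/3)\ln(1/\Gamma)}+\ldots]$. First passages over the barrier top are found to have a separate critical bandwidth, between $2/3$ and $7/8$, at which the change is discontinuous.
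\end{abstract}

\section{Introduction}

The influence of the spectrum of a weak random force on activated escape is usually examined for an overdamped particle in a double well,
\begin{equation}\label{lang}
\dot x+V'(x)=\xi(t),\qquad V(x)=-\tfrac12x^2+\tfrac14x^4 .
\end{equation}
Here $\xi$ will be quasi-monochromatic noise (QMN), also called harmonic noise \cite{dyk,sgz}. This is the stationary solution of
\begin{equation}\label{filter}
\ddot\xi+2\Gamma\dot\xi+\omega_0^2\xi=\omega_0^2f,\qquad
\langle f(t)f(t')\rangle=2\tilde D\,\delta(t-t'),
\end{equation}
where $f$ is Gaussian with zero mean. For large $\omega_0$ the spectrum is flat at low frequencies and has a tall peak of half-width $\Gamma$ near $\omega_0$. The particle can use both parts to escape. As $\tilde D\to0$, the mean time for a transition between the wells behaves as $\exp(S/\tilde D)$, and the mean time for a first passage over the barrier top as $\exp(S_{\rm fp}/\tilde D)$. For white noise both actions equal the barrier height, $1/4$.

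Dykman and co-workers \cite{dyk,dyk2,dyk3} obtained the leading behaviour for small $\Gamma$ and showed that the two actions then differ. Einchcomb and McKane \cite{em1} treated general $\Gamma$ by giving the oscillations an envelope $e^{-\Gamma|t|}$ and minimising numerically. They found white-noise-like escape above $\Gamma\approx0.46$, and concluded that $S_{\rm fp}=S$ there. They also found that $S/\Gamma$ passes through a maximum before tending to $2/3$ as $\Gamma\to0$. A numerical solution of the full equations, for $\omega_0=10$ and $\Gamma\geq0.05$, later placed the critical value just below $1/2$ \cite{em2}. Array\'as et al.\ \cite{arr} identified the change as a symmetry-breaking transition, which resembles the bifurcation studied by Maier and Stein \cite{ms}. The averaged description and the local analysis of this instability belong to that body of work. We do not claim the position of the instability, or the quadratic behaviour of the action next to it, as new.

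Local and numerical methods cannot exclude other paths of lower action, and such paths can be hard to find \cite{em2}. Our aim is to treat the minimisation globally, with proofs. In Section 2 we show that $S$ is within $O(1/\omega_0)$ of the minimum ${\cal S}(\Gamma)$ of an averaged action. In Section 3 we show that the minimising path is unique for every $\Gamma$, so that $\Gamma=1/2$ is the only transition. We then determine ${\cal S}$ at both ends of the oscillatory range, in (\ref{crit}) and (\ref{narrow}). In Section 4 we show that $S_{\rm fp}$ stays below $S$ well beyond $\Gamma=1/2$ and has a transition of its own. As far as we know, the error bound, the uniqueness, the narrow-band correction and the second transition are new.

\section{Path integral formulation}

We write $\|\cdot\|$ for the $L^2$ norm on the whole time axis. A realisation of $f$ has weight $\exp(-\|f\|^2/4\tilde D)$, and steepest descents \cite{dyk,em1,fw} gives
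\begin{align}
S&=\inf\{\tfrac14\|f\|^2:\ x(-\infty)=-1,\ x(\infty)=0\},\label{Sdef}\\
S_{\rm fp}&=\inf\{\tfrac14\|f\|^2:\ x(-\infty)=-1,\ \sup_t x(t)\geq0\},\label{Sfpdef}
\end{align}
where $x$ and the square-integrable function $\xi$ are related to $f$ by (\ref{lang}) and (\ref{filter}). We take these standard expressions as the definitions of the two actions. Throughout, $C$ denotes constants which may depend on an arbitrary fixed upper bound for $\Gamma$, but not otherwise on $\Gamma$ or $\omega_0$. We assume that $\omega_0\geq\max(1,1/\Gamma)$.

If $x$ is the sum of a centre $X$ and an oscillation $a=\re(Ae^{i\omega_0t})$, then
\begin{equation}\label{split}
V'(X+a)=V'(X)+\tfrac32|A|^2X+\re\sum_{n=1}^3c_ne^{in\omega_0t},
\end{equation}
with $c_1=(3X^2-1+\frac34|A|^2)A$, $c_2=\frac32XA^2$ and $c_3=\frac14A^3$. Dropping the sum and putting $y^2=\frac32|A|^2$ suggests the averaged action
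\begin{equation}\label{I}
I[X,y]=\tfrac14\|\varphi\|^2+\tfrac13\|\dot y+\Gamma y\|^2,\qquad
\varphi=\dot X+X^3-X+Xy^2 .
\end{equation}
We consider paths with $X(-\infty)=-1$ and $y,\dot y\in L^2$. Let ${\cal S}(\Gamma)$ be the infimum of $I$ subject to $X(\infty)=0$, and let ${\cal S}_{\rm fp}(\Gamma)$ be its infimum subject to $\sup_t(X+\sqrt{2/3}\,|y|)\geq0$. The ansatz of \cite{em1} amounts to the restriction $y\propto e^{-\Gamma|t|}$. We first establish the basic properties of (\ref{I}), and then justify the averaging.

Paths of finite action are bounded. For $y$ this follows from
\begin{equation}\label{ynorm}
\|\dot y+\Gamma y\|^2=\|\dot y\|^2+\Gamma^2\|y\|^2,\qquad \sup y^2\leq\|y\|\,\|\dot y\| .
\end{equation}
For $X$ we have $d|X|/dt\leq|\varphi|-1\leq\varphi^2/4$ wherever $|X|\geq2$, so $|X|\leq2+I$. It follows that $\dot X+V'(X)\in L^2$. Expanding the square shows that $\dot X$ and $V'(X)$ are separately in $L^2$. Hence $X$ tends to a zero of $V'$ at each end.

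The free motion of the centre, $\varphi=0$, is given by
\begin{equation}\label{free}
X^{-2}(t)=2\int_{-\infty}^t\exp\Big(2\int_{t'}^t(y^2-1)\Big)\,dt' .
\end{equation}
For $y=4e^{-\Gamma|t|}$ this gives $|X(0)|\leq e^{-1/\Gamma}$. We may then bring $X$ linearly to zero in unit time and hold it there, which shows that ${\cal S}\leq C\Gamma$.

The infimum ${\cal S}$ is attained, by a standard compactness argument. Take a minimising sequence $(X_n,y_n)$. Since it costs nothing to stay at $X=0$, we may assume that $X_n\leq0$. Choose $t=0$ to be the last time at which $X_n=-1/2$. A subsequence converges locally uniformly, with $\varphi_n$, $y_n$ and $\dot y_n$ converging weakly in $L^2$. The limit has $I\leq{\cal S}$, $X(0)=-1/2$ and $X(\infty)=0$.

Suppose that $X(-\infty)$ were $0$ rather than $-1$. At a sufficiently early time, and for large $n$, the point $(X_n,y_n)$ could then be joined to $(0,0)$ at arbitrarily small cost. It would therefore already have used all but an arbitrarily small part of the action ${\cal S}$, and the limit would have $I=0$. But $I=0$ forces $y=0$ and $\dot X=-V'(X)$, which does not lead from $-1/2$ to $0$. So the limit is a minimiser. Since the actions converge to that of the limit, $\varphi_n$, $y_n$ and $\dot y_n$ in fact converge in norm.

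With $p=\varphi/2$, a minimiser satisfies
\begin{equation}\label{EL}
\dot X=X(1-X^2-y^2)+2p,\qquad \dot p=(3X^2+y^2-1)p,\qquad \ddot y=(\Gamma^2+3pX)y .
\end{equation}
Both $p$ and $\dot y$ vanish at infinity, so the conserved energy is zero:
\begin{equation}\label{energy}
p^2+pX(1-X^2-y^2)+\tfrac13(\dot y^2-\Gamma^2y^2)=0 .
\end{equation}
The function $p$ has a fixed sign, and $X$ can cross zero only in the direction of $p$. At late times $X$ can approach zero only if $p$ and $X$ have opposite signs. Hence $p>0$ and $X<0$ for all $t$.

Since $(X,|y|)$ is also a minimiser, and so solves (\ref{EL}), either $y\equiv0$ or $y$ has no zeros. In the second case we take $y>0$. Then $y$ is the convolution of $e^{-\Gamma|t|}/2\Gamma$ with the positive function $-3pXy$, so
\begin{equation}\label{slope}
|\dot y|<\Gamma y .
\end{equation}
From ${\cal S}\leq C\Gamma$, (\ref{ynorm}) and (\ref{EL}) we see that $X$, $y$ and $p$ are bounded by $C$, that $\|y\|\leq C\Gamma^{-1/2}$ and that $\|p\|\leq C\Gamma^{1/2}$. The first few derivatives of $X$, $y$ and $p$ are bounded by $C$, $Cy$ and $Cp$ respectively.

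We can now compare $S$ with ${\cal S}$. As usual in the method of averaging, the sum in (\ref{split}) is removed by the small displacement
\[
h=\re\sum_{n=1}^3\frac{c_ne^{in\omega_0t}}{in\omega_0}.
\]
Take a minimiser, put $A=\sqrt{2/3}\,y$ and set $x=X+a-h$. Then $\xi=\dot x+V'(x)$ equals $\varphi+\dot a$ plus finitely many terms of the form $\omega_0^{-1}b(t)e^{in\omega_0t}$, in which $b$, $\dot b$ and $\ddot b$ are bounded by $Cy$. Substitution into (\ref{filter}) gives
\[
f=\varphi-2(\dot A+\Gamma A)\cos\omega_0t+O(\Gamma^{-1/2}\omega_0^{-1}),
\]
the error being measured in norm. The first two terms have norm $O(\Gamma^{1/2})$, and the oscillating contributions to $\|f\|^2$ are $O(1/\omega_0)$ after an integration by parts. Hence $S\leq{\cal S}+C/\omega_0$.

For the opposite inequality no form may be assumed for the path. Take any $f$ admissible in (\ref{Sdef}) with $\|f\|^2\leq C\Gamma$; by the last bound, no others need be considered. Write $f=f_0+2\re f_+$, where $f_0$ contains the frequencies $|\nu|\leq\omega_0/2$ and $f_+$ those with $\nu>\omega_0/2$. Define $A\in L^2$ by $(\dot A+\Gamma A)e^{i\omega_0t}=-f_+$. Then, exactly,
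\begin{equation}\label{pars}
\tfrac14\|f\|^2=\tfrac14\|f_0\|^2+\tfrac12\|\dot A+\Gamma A\|^2 .
\end{equation}
In particular $|A|\leq C$, $\|A\|\leq C\Gamma^{-1/2}$ and $\|\dot A\|\leq C\Gamma^{1/2}$.

Fourier transformation of (\ref{filter}) shows that $\xi=f_0+\dot a+\dot r$, where $\hat r=m\hat f$ and $m(-\nu)=\overline{m(\nu)}$. With $\mu=\nu-\omega_0$,
\[
m(\nu)=\begin{cases}
-\dfrac{2\Gamma+i\nu}{\omega_0^2-\nu^2+2i\Gamma\nu}, & |\nu|\leq\omega_0/2,\\[4mm]
\dfrac{\mu\,[2\Gamma(\nu+\omega_0)+i\mu(\nu+2\omega_0)]}{2\nu\,(\Gamma+i\mu)\,[2\Gamma\nu+i\mu(\nu+\omega_0)]}, & \nu>\omega_0/2 .
\end{cases}
\]
The second expression has modulus at most $3/(2\nu)$, so $|m|\leq C/(\omega_0+|\nu|)$ everywhere. Therefore $\|r\|\leq C/\omega_0$ and $\sup|r|\leq C\omega_0^{-1/2}$, and $r$ vanishes at infinity.

The variable $Z=x-a-r$ obeys $\dot Z=f_0-V'(Z+a+r)$, and is bounded by the argument used above for $X$. Put $X=Z+h$, with the $c_n$ evaluated at $(Z,A)$, and put $y=\sqrt{3/2}\,|A|$. By (\ref{split}),
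\[
|\varphi-f_0|\leq C\Big(|r|+|h|+\omega_0^{-1}\sum_n|\dot c_n|\Big)
\leq C|r|+\frac{C}{\omega_0}\big(|A|+|\dot A|+|f_0|\big).
\]
The right-hand side has norm $O(\Gamma^{-1/2}\omega_0^{-1})$. Replacing $A$ by $|A|$ does not increase the last term of (\ref{pars}), and $X$ has the same limits as $x$. Hence $I[X,y]\leq\frac14\|f\|^2+C/\omega_0$. {\it We have shown that}
\begin{equation}\label{reduction}
|S(\Gamma,\omega_0)-{\cal S}(\Gamma)|\leq C/\omega_0 .
\end{equation}

The same constructions apply to first passages at fixed $\Gamma$. The second gives a path with $\sup(X+\sqrt{2/3}\,y)\geq-C\omega_0^{-1/2}$, which is made admissible at vanishing cost by adding a small bump to $X$. Conversely, an admissible averaged path can be approximated in action by a smooth one which is at equilibrium outside a bounded interval and has $X+\sqrt{2/3}\,|y|>0$ somewhere. For large $\omega_0$ the first construction turns this into a path $x$ which crosses zero. Thus
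\begin{equation}\label{reductionfp}
\lim_{\omega_0\to\infty}S_{\rm fp}(\Gamma,\omega_0)={\cal S}_{\rm fp}(\Gamma).
\end{equation}

\section{Evaluation of the action}

If $y\equiv0$, then $I=\frac14+\frac14\|\dot X-V'(X)\|^2$. The best such path is the white-noise path $X_0=-(1+e^{2t})^{-1/2}$, with action $1/4$. A small oscillation added to it gives
\begin{equation}\label{instab}
I[X_0,\sqrt{\epsilon\sech t}\,]=\tfrac14+\tfrac\pi3(\Gamma^2-\tfrac14)\epsilon+O(\epsilon^2),
\end{equation}
so for $\Gamma<1/2$ every minimiser has $y>0$.

To study minimisers with $y>0$ we introduce
\[
u=X^2,\qquad w=-p/X,\qquad v=y^2,\qquad g=\dot y/y,
\]
together with the abbreviations
\[
k=uw,\qquad s=u+w,\qquad z=u-w,\qquad \sigma=1-s,\qquad q=v-\sigma .
\]
Equations (\ref{EL}) and (\ref{energy}) become
\begin{gather}
\dot u=-2u(w+q),\qquad \dot w=2w(u+q),\qquad \dot v=2gv,\qquad \dot g=\Gamma^2-g^2-3k,\label{sys}\\
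3kq=v(\Gamma^2-g^2).\label{en2}
\end{gather}
By (\ref{slope}), $|g|<\Gamma$ and so $q>0$. Hence $u$ decreases from $1$ to $0$, and $w$ increases from $0$. At late times $\dot w=2w(w-1+o(1))$. Since $w$ increases without blowing up, its limit must be $1$.

We call a solution of (\ref{sys}) and (\ref{en2}) {\it oscillatory} if $u,w,v>0$, $|g|<\Gamma$, and $(u,w,v)$ runs from $(1,0,0)$ to $(0,1,0)$. The set of oscillatory solutions is invariant under the duality
\begin{equation}\label{dual}
t\to-t,\qquad u\leftrightarrow w,\qquad g\to-g .
\end{equation}
The exchange of $u$ and $w$ is a classical counterpart of the known self-duality of the logistic Feller diffusion \cite{hw}.

From (\ref{sys}) we find
\begin{equation}\label{derived}
\dot k=2zk,\qquad \dot\sigma=2zq,\qquad \dot z=-4k-2sq .
\end{equation}
Thus $z$ decreases from $1$ to $-1$, and we fix the origin of time by $z(0)=0$. Both $k$ and $\sigma$ rise from zero, peak at $t=0$ and return to zero. In particular $\sigma>0$, so by (\ref{en2})
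\begin{equation}\label{N}
N\equiv-\dot g=3k-\Gamma^2+g^2=3k\sigma/v>0 .
\end{equation}
Since $0<\Gamma^2-g^2<3k$, it follows that $g$ decreases from $\Gamma$ to $-\Gamma$.

We now show that there is at most one oscillatory solution. The first step is to prove that two of them cannot cross in the $(u,w)$ plane. For $t<0$ we may use $\lambda=\ln k$ as the independent variable. Denoting $d/d\lambda$ by a prime, we have
\begin{equation}\label{clock}
(\ln\sigma)'=\frac{3k}{N}-1,\qquad g'=-\frac{N}{2z},\qquad z=\sqrt{(1-\sigma)^2-4k}.
\end{equation}
Consider two distinct solutions on their common range of $\lambda$. Suppose that $g_1+g_2\geq0$ at its upper end, so that $g_1+g_2>0$ inside it. The differences $\Sigma=\ln(\sigma_1/\sigma_2)$ and $\Delta=g_2-g_1$ never vanish together inside the range, and they satisfy
\[
\Sigma'=\alpha_1\Delta,\qquad \Delta'=\alpha_2\Sigma-\alpha_3\Delta .
\]
Here $\alpha_1=3k(g_1+g_2)/(N_1N_2)$ and $\alpha_3=(g_1+g_2)/(2z_2)$ are positive. The coefficient $\alpha_2$ is $N_1/2$ times a divided difference of $1/z$ with respect to $\ln\sigma$, and is also positive. Consequently
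\[
(\Sigma\Delta)'=\alpha_1\Delta^2+\alpha_2\Sigma^2-\alpha_3\Sigma\Delta>0
\qquad\mbox{whenever}\quad\Sigma\Delta\leq0 .
\]
If $\Sigma\Delta\leq0$ at some point, then $\Sigma\Delta<0$ at all earlier points, and there $(\Delta^2)'<0$. This is impossible, because $\Delta\to0$ as $\lambda\to-\infty$. So $\Sigma\Delta>0$ throughout, and $\Sigma^2$ is increasing. It follows that $\sigma_1\neq\sigma_2$ at equal $k$, up to and including the end of the common range.

We apply this first to a solution and its image under (\ref{dual}). At $t=0$ they have equal $k$, equal $\sigma$ and opposite $g$, so they cannot be distinct. Every oscillatory solution is therefore self-dual:
\begin{equation}\label{selfdual}
w(t)=u(-t),\qquad v(t)=v(-t),\qquad g(0)=0 .
\end{equation}
In particular $g\geq0$ for $t\leq0$, and the comparison applies to any two distinct solutions. Their arcs $t\leq0$ in the $(u,w)$ plane are disjoint.

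The second step uses the variable $\theta=\frac12\ln(u/w)$. Since $\dot\theta=-(s+2q)<0$, each arc is a graph over $0\leq\theta<\infty$. The arcs do not meet, so we can label them so that $s_1<s_2$ at every $\theta$. By (\ref{en2}) and (\ref{N}), $q=\sigma(\Gamma^2-g^2)/N$. Hence $dg/d\theta=\Phi(\theta,s,g)$, where
\[
\frac1\Phi=\frac sN+\frac{2(1-s)(\Gamma^2-g^2)}{N^2},\qquad
N=\frac{3s^2}{4\cosh^2\theta}-\Gamma^2+g^2 .
\]
In the region $0<s<1$, $0\leq g<\Gamma$, $N>0$, both terms of $1/\Phi$ decrease strictly with $s$ and with $g$. So $g_2-g_1$ has positive derivative whenever it is non-negative. It vanishes at $\theta=0$, and is therefore positive and increasing for $\theta>0$. This contradicts $g_1,g_2\to\Gamma$, and uniqueness is proved.

It remains to decide when an oscillatory solution exists. Put $\chi=k^{1/4}$. Using (\ref{derived}) and $z^2=s^2-4k$, we find
\[
\ddot\chi=(\tfrac14s^2-sq-3k)\chi,\qquad \ddot y=(\Gamma^2-3k)y .
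\]
Both functions decay exponentially, so $\int(\chi\ddot y-y\ddot\chi)\,dt=0$. This gives the exact relation
\begin{equation}\label{wronsk}
(\tfrac14-\Gamma^2)\int\chi y\,dt=\int\big[\tfrac14(1-s^2)+sq\big]\chi y\,dt .
\end{equation}
The right-hand side is positive, so there is no oscillatory solution when $\Gamma\geq1/2$.

We combine this with (\ref{instab}) and the existence of a minimiser. {\it For every $\Gamma>0$ the optimal path is unique, up to time translation and the sign of $y$. For $\Gamma\geq1/2$ it is the white-noise path and ${\cal S}=1/4$. For $\Gamma<1/2$ it is the self-dual oscillatory solution and ${\cal S}<1/4$.}

If $\Gamma_n\to\Gamma$, the optimal paths at $\Gamma_n$ form a minimising sequence at $\Gamma$. By uniqueness and the compactness argument of Section 2 they converge, after time shifts, to the optimal path at $\Gamma$, with $y$ and $\dot y$ converging in norm. Now use the optimal path at each of two neighbouring values of $\Gamma$ as a trial path at the other. By (\ref{ynorm}) this gives
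\begin{equation}\label{deriv}
\frac{d{\cal S}}{d(\Gamma^2)}=\frac13\|y\|^2 .
\end{equation}
So ${\cal S}$ is continuously differentiable for all $\Gamma>0$, and the optimal path never jumps from one branch to another.

Relation (\ref{wronsk}) also determines the critical behaviour. As $\Gamma\uparrow1/2$ we have $\epsilon\equiv v(0)\to0$, with $0<\sigma,q<v\leq\epsilon$. Then $u(0)=w(0)\to1/2$ and $g(0)=0$, so (\ref{sys}) gives, locally uniformly,
\[
k\to\tfrac14\sech^2t,\qquad z\to-\tanh t,\qquad g\to-\tfrac12\tanh t,\qquad v/\epsilon\to\sech t .
\]
Because $z$ and $g$ are monotone, $k$ and $v/\epsilon$ are bounded by a fixed decaying exponential, and limits may be taken under the integrals. By (\ref{derived}), $d(k\sigma)/dt=v\dot k$, so $\sigma/\epsilon\to\frac23\sech t$ and $q/\epsilon\to\frac13\sech t$. The square bracket in (\ref{wronsk}) is therefore asymptotic to $\frac23\epsilon\sech t$, and $\frac14-\Gamma^2\sim4\epsilon/(3\pi)$. Inserting $\|y\|^2\sim\pi\epsilon$ in (\ref{deriv}) and integrating, we obtain
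\begin{equation}\label{crit}
{\cal S}(\Gamma)=\frac14-\frac{\pi^2}{8}\Big(\frac12-\Gamma\Big)^2\big(1+o(1)\big),\qquad \Gamma\uparrow\frac12 .
\end{equation}

We turn to the limit $\Gamma\to0$, and write $L=\ln(1/\Gamma)$. The averaged potential has a single well when $y>1$, and reaching $y=1$ costs $\frac23\Gamma$. The envelope must then stay above $1$ long enough to draw the centre close to zero. The relevant quantity is
\[
B=\int\max(y^2-1,0)\,dt ,
\]
and we derive matching upper and lower bounds in terms of it.

For the upper bound we take an envelope with a parabolic top,
\[
y=\begin{cases}1+\Gamma(T^2-t^2)/(2T),&|t|\leq T,\\ e^{-\Gamma(|t|-T)},&|t|\geq T,\end{cases}
\qquad T^2=\frac{3(L+2\ln L)}{16\,\Gamma}.
\]
The second term of (\ref{I}) is $\frac23\Gamma+\frac89\Gamma^2T+O(\Gamma^2L)$, and $B\geq\frac43\Gamma T^2=\frac14L+\frac12\ln L$. Let $X$ move freely until $t=T$. Since $1-y^2\leq2\Gamma(|t|-T)$ for $|t|>T$, equation (\ref{free}) gives
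\[
X^{-2}(T)\geq2e^{2B}\int_0^\infty e^{-2\Gamma t^2}dt\geq L/\Gamma .
\]
Now bring $X$ linearly to zero in a time $\Gamma^{-1/2}$. During this time $|\varphi|\leq4\Gamma^{1/2}|X(T)|$, so the cost is at most $4\Gamma^{3/2}/L$. Altogether,
\begin{equation}\label{upper}
{\cal S}\leq\frac23\Gamma+\frac{2}{3\sqrt3}\,\Gamma^{3/2}\sqrt{L+O(\ln L)} .
\end{equation}

For the lower bound we use the optimal path itself, writing $u_0=u(0)$ and $v_0=v(0)$. By (\ref{selfdual}) and (\ref{derived}),
\[
\tfrac14\|\varphi\|^2=\int kw\,dt=\tfrac12\int ks\,dt\geq\tfrac14\int|\dot k|\,dt=\tfrac12u_0^2 .
\]
Since $y$ is even, completing the square in the second term of (\ref{I}) gives
\[
{\cal S}\geq\tfrac12u_0^2+\tfrac23\Gamma v_0+\tfrac23\int_{-\infty}^0(\Gamma-g)^2v\,dt .
\]
Moreover $v_0>1-2u_0$, because $q(0)>0$. Comparison with (\ref{upper}) yields in turn
\begin{equation}\label{apriori}
u_0\leq C\Gamma^{3/4}L^{1/4},\qquad |v_0-1|\leq C\sqrt{\Gamma L},\qquad
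\int_{-\infty}^0(\Gamma-g)^2v\,dt\leq C\Gamma^{3/2}L^{1/2}.
\end{equation}

Define $\tau$ by $g(-\tau)=\Gamma/2$. On $(-\tau,0)$ we have $\Gamma-g\geq\Gamma/2$ and $v\geq v_0e^{-2\Gamma|t|}$, so the last bound implies $\tau\leq C\sqrt{L/\Gamma}$. At earlier times $g>\Gamma/2$. Using the bound on $v_0$, we can therefore find $\tau_1\leq C\sqrt{L/\Gamma}$ such that $v\leq e^{-\Gamma(|t|-\tau_1)}$ for $t\leq-\tau_1$. Since $w\leq u$ for $t\leq0$, equation (\ref{sys}) gives
\[
\frac{d}{dt}\frac1u=2+\frac{4w}{u}+\frac{2(v-1)}{u}\leq6+\frac{2(v-1)}{u}.
\]
Integrating, we obtain
\[
\frac1{u_0}\leq6\int_{-\infty}^0\exp\Big(2\int_t^0(v-1)\Big)dt
\leq6e^B\big(\tau_1+C\Gamma^{-1/2}\big).
\]
With the first bound in (\ref{apriori}), this shows that $B\geq\frac14L-O(\ln L)$.

In particular $y>1$ on some interval $(-T,T)$, with $y\leq1$ elsewhere. Put
\[
b=\int_{-T}^T(y-1)\,dt=-\int_{-T}^Tt\dot y\,dt .
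\]
Then $b\geq B/(1+\sqrt{v_0})\geq\frac18L-O(\ln L)$. The Cauchy--Schwarz inequality gives $\int_{-T}^T\dot y^2dt\geq3b^2/(2T^3)$, while outside the interval $\dot y^2+\Gamma^2y^2\geq\Gamma|\dot v|$. Hence
\[
{\cal S}\geq\frac23\Gamma+\frac13\Big(\frac{3b^2}{2T^3}+2\Gamma^2T\Big)
\geq\frac23\Gamma+\frac89\,\Gamma^{3/2}\sqrt{\frac{3b}{2}},
\]
where the last step is a minimisation over $T$. This matches (\ref{upper}). {\it As $\Gamma\to0$, therefore,}
\begin{equation}\label{narrow}
{\cal S}(\Gamma)=\frac23\Gamma\left[1+\sqrt{\frac\Gamma3\Big(\ln\frac1\Gamma+O\big(\ln\ln\tfrac1\Gamma\big)\Big)}\;\right].
\end{equation}
By (\ref{reduction}), the same two leading terms hold for $S$ itself whenever $\omega_0\geq\Gamma^{-3/2}$.

\section{Mean first passages}

A first passage needs only the crest of an oscillation to reach the barrier top, which happens when $v=\frac32u$. Clearly ${\cal S}_{\rm fp}\leq{\cal S}$. By (\ref{ynorm}), ${\cal S}_{\rm fp}$ is continuous and non-decreasing in $\Gamma$.

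For $\Gamma<1/2$ the optimal transition path has $\dot u/u\to-2$ and $\dot v/v\to-2\Gamma$ as $t\to\infty$. It therefore reaches $v=\frac32u$ at a finite time. Letting it relax freely from then on lowers the action, so ${\cal S}_{\rm fp}<{\cal S}$.

The inequality persists beyond $\Gamma=1/2$. For $t\leq0$ take
\[
X=-1+\tfrac35e^t,\qquad y^2=\tfrac{6}{25}e^t ,
\]
and let the motion be free afterwards. This path has $v=\frac32u$ at $t=0$, and for $t<0$
\[
\varphi=\tfrac{39}{25}e^t-\tfrac{117}{125}e^{2t}+\tfrac{27}{125}e^{3t}.
\]
Its action is exactly $0.1394424+0.08(\Gamma+\frac12)^2$, which is less than $0.2484$ at $\Gamma=2/3$.

Lower bounds follow from the standard method of Hamilton--Jacobi subsolutions. For a smooth function $G(u)$, let
\[
W(X,y)=\tfrac14(1-u)^2+\tfrac23vG(u).
\]
We add the two inequalities
\[
\tfrac14\varphi^2\geq W_X\varphi-W_X^2,\qquad
\tfrac13(\dot y+\Gamma y)^2\geq W_y(\dot y+\Gamma y)-\tfrac34W_y^2 .
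\]
The result is that the integrand of (\ref{I}) is at least $\dot W+\frac43vR$, where
\[
R=G(\Gamma-G)-u\big(1-u-\tfrac43vG_u\big)\big(\tfrac34-G_u\big).
\]
Initially $W=0$. At the first passage, which may occur at $t=\infty$, we have $v=\frac32u$ and so
\[
W=\tfrac14+u\big(G(u)-\tfrac12+\tfrac14u\big).
\]
Hence $I\geq1/4$ if $R\geq0$ along the path and $G\geq1/2$ at the point of passage.

The choice $G=1/2$ gives $R\geq\frac12(\Gamma-\frac78)$, so ${\cal S}_{\rm fp}=1/4$ for $\Gamma\geq7/8$. Together with the trial path, this shows that {\it there is a bandwidth $\Gamma_{\rm fp}$, with}
\begin{equation}\label{gfp}
\tfrac23<\Gamma_{\rm fp}\leq\tfrac78 ,
\end{equation}
{\it such that ${\cal S}_{\rm fp}<{\cal S}$ for $\Gamma<\Gamma_{\rm fp}$ and ${\cal S}_{\rm fp}={\cal S}=1/4$ for $\Gamma\geq\Gamma_{\rm fp}$.}

The change at $\Gamma_{\rm fp}$ is discontinuous, as a second choice of $G$ shows. Take
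\[
G=\tfrac12u+\gamma(u),\qquad \gamma=\tfrac{11}{20}(1+u/\delta)^{-1/20},
\]
with $\delta$ so small that $\gamma(1/15)<1/12$. We have $u(1-u)\gamma_u\geq-\gamma/20$. For $v=0$ and $\Gamma\geq2/3$ it follows that
\[
R=\tfrac12u(\Gamma-\tfrac12)+\gamma(\Gamma-u-\gamma)+u(1-u)\gamma_u
\geq\tfrac1{12}u+\gamma\,(\tfrac1{15}-u)>0 .
\]
Also $G(0)>1/2$, and $|X|\leq9/4$ on paths with $I\leq1/4$. By continuity there is a constant $v_*>0$ such that both conditions for $I\geq1/4$ hold whenever $\sup v\leq v_*$.

For $\Gamma\geq2/3$, every first-passage path with $I<1/4$ therefore has $\sup v>v_*$. Since $\|\dot y\|^2<3/4$, it also has $\|y\|^2\geq\frac43v_*^2$, by (\ref{ynorm}). We take such paths at bandwidths increasing to $\Gamma_{\rm fp}$ and use them as trial paths at a smaller bandwidth. This gives
\begin{equation}\label{kink}
{\cal S}_{\rm fp}(\Gamma)\leq\tfrac14-\tfrac49v_*^2\,(\Gamma_{\rm fp}^2-\Gamma^2),\qquad \Gamma<\Gamma_{\rm fp}.
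\end{equation}
{\it The first-passage action thus has a kink at $\Gamma_{\rm fp}$, and the amplitude of the oscillations stays bounded away from zero as $\Gamma\uparrow\Gamma_{\rm fp}$.}

\section{Conclusions}

In the limit of large $\omega_0$ there are three regimes.
\begin{enumerate}
\item For $\Gamma<1/2$, transitions follow a unique oscillatory path whose envelope is symmetric in time. First passages are exponentially more frequent than transitions.
\item For $1/2\leq\Gamma<\Gamma_{\rm fp}$, transitions have the white-noise action. First passages are still oscillatory and still exponentially more frequent.
\item For $\Gamma\geq\Gamma_{\rm fp}$, both actions equal the barrier height.
\end{enumerate}
The second regime is absent from the picture in \cite{em1}. By (\ref{reduction}) and (\ref{reductionfp}), the gap between the two actions in this regime persists for all sufficiently large finite $\omega_0$.

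The exponential envelope of \cite{em1} is an admissible path for (\ref{I}), so in the limit of large $\omega_0$ it gives an upper bound on the action. This is consistent with its threshold, $0.46$, lying below $1/2$. The maximum of $S/\Gamma$ found numerically in \cite{em1,em2} is explained by (\ref{narrow}). The ratio ${\cal S}/\Gamma$ rises from $2/3$ with infinite slope, and it has fallen to $1/2$ by $\Gamma=1/2$.

The statements on uniqueness and on the order of the two transitions refer to the averaged problem. At finite $\omega_0$ we have controlled the values of the actions, but not whether their singularities are shifted or rounded. We have bracketed $\Gamma_{\rm fp}$ without determining it, and we have not calculated prefactors. Finally, the duality (\ref{dual}) relies on the symmetric quartic form of $V$. Asymmetric wells are known to behave quite differently \cite{arr}, and uniqueness for them would need another argument.

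\end{document}
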